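\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathrm e}

\title[A Short Proof of Persistence in Probability]{A Short Proof of Persistence in Probability for Stochastic Delay Equations with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic delay differential equation; Mackey--Glass equation; persistence in probability; reproductive value; negative moments; time reversal}
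\subjclass[2020]{34K50, 60H10, 92D25}

\begin{document}
\begin{abstract}
Van den Bosch and Stavroulakis recently proved that, for a nonnegative feedback $f$, the positive solutions of
\begin{equation*}
 dX(t)=[-\gamma X(t)+rf(X(t-\tau))]\,dt+\sigma X(t)\,dW(t)
\end{equation*}
are bounded away from zero in probability, uniformly in time, as soon as
\begin{equation*}
 r\liminf_{x\to0^+}\frac{f(x)}x>\gamma+\frac12\sigma^2.
\end{equation*}
We give a short proof of their theorem. Adding to $X(t)$ the discounted recruitment that will arrive during $[t,t+\tau]$ produces a process whose stochastic differential has no delayed term. One application of It\^o's formula bounds a negative moment of this process, and the process in turn bounds $X(t+\tau)$ from below. The proof needs no comparison equation and no delay differential inequality, and it extends to bounded state-dependent noise intensities. A separate time-reversal argument recovers the persistence criterion in terms of Lyapunov exponents.
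\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
\noindent The delay differential equation
\begin{equation}\label{eq:det}
 x'(t)=-\gamma x(t)+rf(x(t-\tau))
\end{equation}
describes a population of adults that die at rate $\gamma$ and whose offspring take a time $\tau$ to mature. With $f(x)=x/(1+x^n)$ it is the model of Mackey and Glass for blood cell production \cite{MackeyGlass1977}, and with $f(x)=x\e^{-cx}$ it is Nicholson's blowflies equation \cite{Gurney1980}. For persistence in the deterministic setting, see for instance \cite{BerezanskyBraverman2006}.

Perturbing the mortality rate by white noise leads to the It\^o equation
\begin{equation}\label{eq:main}
\begin{aligned}
 dX(t)&=[-\gamma X(t)+rf(X(t-\tau))]\,dt+\sigma X(t)\,dW(t),\qquad t\ge0,\\
 X(s)&=\Psi(s),\qquad -\tau\le s\le0,
\end{aligned}
\end{equation}
where $W$ is a standard Brownian motion. For bounded $f$, van den Bosch, van Gaans, and Verduyn Lunel \cite{vdBMG2026} reduced the existence of a non-trivial invariant measure to finding one solution that is bounded away from zero in probability. For $f(0)=0$, they conjectured that $rf'(0)>\gamma$ suffices when the noise is small. The drift in \eqref{eq:main} need not vanish with $X(t)$, so the equation is not of the Kolmogorov form treated in the persistence theory of \cite{NguyenNguyenYin2021}. The conjecture was settled by van den Bosch and Stavroulakis \cite{vdBS2026}, and the purpose of this paper is to give a simpler proof of their theorem.

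We keep their hypotheses. The numbers $\gamma,r,\tau>0$ and $\sigma\ge0$ are fixed, and $f:\R\to\R$ satisfies one of
\begin{itemize}
 \item[(A1)] $f$ is globally Lipschitz,
 \item[(A2)] $f$ is bounded and locally Lipschitz,
\end{itemize}
as well as
\begin{itemize}
 \item[(B)] $f(0)=0$, $f\ge0$ on $(0,\infty)$, and $\kappa:=\liminf_{x\to0^+}f(x)/x>0$.
\end{itemize}

\medskip
\noindent\textbf{Definition.} We call $X$ \emph{bounded away from zero in probability, uniformly in time,} when
\begin{equation}\label{eq:persistence}
 \lim_{\varepsilon\to0^+}\sup_{t\ge0}\PP\{X(t)\le\varepsilon\}=0.
\end{equation}

\begin{theorem}[Persistence in probability {\cite[Thm.~1.1]{vdBS2026}}]
\label{thm:main}
Let $f$ satisfy \textnormal{(B)} and one of \textnormal{(A1)}, \textnormal{(A2)}, and let
\begin{equation}\label{eq:condition}
 r\kappa>\gamma+\frac12\sigma^2.
\end{equation}
Let $\Psi$ be any random, continuous, nonnegative initial history with $\Psi(0)>0$ almost surely. Then \eqref{eq:main} has a unique global solution $X$. Almost surely $X(t)>0$ for all $t\ge0$, and \eqref{eq:persistence} holds.
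\end{theorem}

\begin{remark}
As in \cite{vdBS2026}, no moment condition is placed on $\Psi$. Of (A1) and (A2) we use only that $f$ is continuous.
\end{remark}

The proof in \cite{vdBS2026} goes through a linear comparison equation. Solutions of that equation are represented by a random fundamental solution, whose negative moments are controlled by H\"older's inequality and a delay differential inequality. The estimate is then carried over to $X$ by a stopping argument and iterated over blocks of time. Remark~4.3 of that paper notes that a delay differential inequality could also be derived for the negative moments of $X$ itself.

We avoid these steps by changing the quantity to be estimated. We count the juveniles along with the adults, discounting each juvenile at a small rate $\alpha>0$ for the time it still needs to mature:
\begin{equation}\label{eq:N}
 N(t):=X(t)+r\int_t^{t+\tau}\e^{-\alpha(u-t)}f(X(u-\tau))\,du,\qquad t\ge0.
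\end{equation}
Maturation only moves an individual from the second term to the first, so the delayed term cancels in $dN$. The noise acts only on the part $X\le N$, so its relative intensity is at most $\sigma$. Hence $N^{-p}$ can be estimated exactly as for a scalar equation without delay. Finally, everyone counted in $N(t)$ has matured by time $t+\tau$, which gives a lower bound for $X(t+\tau)$.

The ingredients are classical. The functional \eqref{eq:N} is a form of Fisher's total reproductive value \cite{Fisher1930}. For linear $f$, with $\alpha$ the real characteristic root of \eqref{eq:det}, it is the usual pairing with an adjoint eigenfunction \cite[Ch.~7]{HaleVerduynLunel1993}. Cancelling a delayed term by adding an integral is familiar from deterministic permanence proofs \cite{Wang2002} and from the construction of stochastic Lyapunov functionals by Kolmanovskii and Shaikhet \cite{KolmanovskiiShaikhet2002}. Applying It\^o's formula to a negative power of the total population is standard for models without delay; see, e.g., Li and Mao \cite{LiMao2009}. From \cite{vdBS2026} we take the integrating factor and the idea of bounding negative moments conditionally on the initial history. Our contribution is the observation that $N^{-p}$ is a Lyapunov functional for \eqref{eq:main} in the whole range \eqref{eq:condition}. No result of \cite{vdBS2026} is assumed.

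Section~\ref{sec:solutions} solves \eqref{eq:main} by the method of steps. Section~\ref{sec:prelim} contains two lemmata on $N$, and Section~\ref{sec:proofs} deduces Theorem~\ref{thm:main} from them. Section~\ref{sec:lyapunov}, which is not needed for Theorem~\ref{thm:main}, treats the less explicit criteria of \cite{vdBS2026}.

\section{Existence and representation of solutions}
\label{sec:solutions}
\noindent We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ with the usual conditions, on which $W$ is an $(\F_t)$-Brownian motion and $\Psi$ is $\F_0$-measurable. Solutions are continuous, and adapted for $t\ge0$. From now on, $f$ is continuous and satisfies (B), and $\Psi$ is as in Theorem~\ref{thm:main}. Put
\begin{equation}\label{eq:phi}
 \Phi(t):=\exp\left\{\sigma W(t)-\left(\gamma+\tfrac12\sigma^2\right)t\right\}.
\end{equation}
The following variation of constants formula appears in \cite[Prop.~2.2]{vdBS2026}; see \cite{ApplebyBuckwar2005} for an earlier use of such a factor in delay equations.

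\begin{proposition}
\label{prop:wellposed}
Equation \eqref{eq:main} has a unique global solution $X$. Almost surely, $X>0$ on $[0,\infty)$ and
\begin{equation}\label{eq:voc}
 X(t)=\frac{\Phi(t)}{\Phi(s)}X(s)+r\int_s^t\frac{\Phi(t)}{\Phi(u)}f(X(u-\tau))\,du,\qquad 0\le s\le t.
\end{equation}
\end{proposition}

\begin{proof}
We have $d\Phi=\Phi(-\gamma\,dt+\sigma\,dW)$ and $d\Phi^{-1}=\Phi^{-1}((\gamma+\sigma^2)\,dt-\sigma\,dW)$. By the product rule, a continuous adapted process with history $\Psi$ therefore solves \eqref{eq:main} if and only if
\begin{equation}\label{eq:steps}
 \frac{X(t)}{\Phi(t)}=\Psi(0)+r\int_0^t\frac{f(X(u-\tau))}{\Phi(u)}\,du,\qquad t\ge0.
\end{equation}
The integral involves $X$ only up to time $t-\tau$. Thus \eqref{eq:steps} defines $X$ uniquely on $[0,\tau]$, then on $[\tau,2\tau]$, and so on. At each step $X$ is continuous and adapted, and $X\ge\Psi(0)\Phi>0$ because $f\ge0$ on $[0,\infty)$. Subtracting \eqref{eq:steps} at time $s$ from \eqref{eq:steps} at time $t$ gives \eqref{eq:voc}.
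\end{proof}

\section{Preliminary lemmata}
\label{sec:prelim}
\noindent Assume \eqref{eq:condition}. Since that inequality is strict, we can fix $p,\alpha>0$ so small that
\begin{equation}\label{eq:a}
 r\kappa\,\e^{-\alpha\tau}>a:=\gamma+\alpha+\frac{p+1}2\sigma^2.
\end{equation}
By the definition of $\kappa$, there is then a $\delta>0$ with
\begin{equation}\label{eq:delta}
 r\e^{-\alpha\tau}f(x)\ge ax,\qquad 0\le x\le\delta.
\end{equation}
Define $N$ by \eqref{eq:N}. The integral there involves $X$ only on $[t-\tau,t]$, so $N$ is continuous and adapted. Moreover, $N\ge X>0$.

\subsection{The reproductive value}
We first remove the delay and show how to return from $N$ to $X$.

\begin{lemma}
\label{lem:N}
For $t\ge0$,
\begin{equation}\label{eq:dN}
 dN(t)=\bigl[\alpha N(t)+r\e^{-\alpha\tau}f(X(t))-(\gamma+\alpha)X(t)\bigr]\,dt+\sigma X(t)\,dW(t),
\end{equation}
and
\begin{equation}\label{eq:transfer}
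 X(t+\tau)\ge\xi(t)N(t),\qquad\text{where}\quad
 \xi(t):=\min_{t\le u\le t+\tau}\frac{\Phi(t+\tau)}{\Phi(u)}>0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:N}, the process $N-X$ is continuously differentiable, with
\begin{equation*}
 (N-X)'(t)=\alpha\bigl(N(t)-X(t)\bigr)+r\e^{-\alpha\tau}f(X(t))-rf(X(t-\tau)).
\end{equation*}
Adding \eqref{eq:main} gives \eqref{eq:dN}. Formula \eqref{eq:voc} on the interval $[t,t+\tau]$ gives
\begin{equation*}
 X(t+\tau)\ge\xi(t)\Bigl[X(t)+r\int_t^{t+\tau}f(X(u-\tau))\,du\Bigr]\ge\xi(t)N(t).\qedhere
\end{equation*}
\end{proof}

\subsection{A negative moment of the reproductive value}
Conditional expectations of nonnegative random variables are taken in $[0,\infty]$, so $\Psi(0)^{-p}$ need not be integrable below.

\begin{lemma}
\label{lem:moment}
For each $t\ge0$, almost surely,
\begin{equation}\label{eq:moment}
 \EE[N(t)^{-p}\mid\F_0]\le\e^{-p\alpha t}\Psi(0)^{-p}+C,\qquad C:=\frac{a}{\alpha\delta^p}.
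\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{eq:dN},
\begin{equation}\label{eq:ito}
 d\bigl(\e^{p\alpha t}N^{-p}\bigr)
 =\frac{p\,\e^{p\alpha t}}{N^{p+1}}
 \Bigl[\Bigl(\gamma+\alpha+\frac{p+1}2\sigma^2\frac XN\Bigr)X-r\e^{-\alpha\tau}f(X)\Bigr]dt+dM,
\end{equation}
where all processes are evaluated at time $t$ and $M$ is a continuous local martingale with $M(0)=0$. As $X\le N$, the square bracket is at most $aX-r\e^{-\alpha\tau}f(X)$. If $X\le\delta$, this is nonpositive by \eqref{eq:delta}. If $X>\delta$, it is at most $aN$, and $N>\delta$. In both cases the drift in \eqref{eq:ito} is at most $pa\delta^{-p}\e^{p\alpha t}$. Since $N(0)\ge\Psi(0)$, integration yields
\begin{equation*}
 \e^{p\alpha t}N(t)^{-p}\le\Psi(0)^{-p}+C\e^{p\alpha t}+M(t),\qquad t\ge0.
\end{equation*}
Evaluate this at $t\wedge\rho_n$, where $\rho_n:=\inf\{s\ge0:|M(s)|\ge n\}$, and condition on $\F_0$. The stopped martingale is bounded, so its contribution vanishes. Fatou's lemma, as $n\to\infty$, gives \eqref{eq:moment}.
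\end{proof}

\section{Main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence, uniqueness, and positivity were shown in Proposition~\ref{prop:wellposed}. Brownian increments are stationary, so $\xi(t)$ has the same law as $\xi(0)$. By \eqref{eq:transfer}, the conditional Markov inequality, and \eqref{eq:moment}, we have for all $t\ge0$
\begin{equation}\label{eq:tail}
\begin{aligned}
 \PP\{X(t+\tau)\le\varepsilon^2\}
 &\le\PP\{\xi(t)\le\varepsilon\}+\PP\{N(t)\le\varepsilon\}\\
 &\le\PP\{\xi(0)\le\varepsilon\}+\EE\min\bigl\{1,\varepsilon^p\bigl(\Psi(0)^{-p}+C\bigr)\bigr\}.
\end{aligned}
\end{equation}
The last line does not depend on $t$, and it tends to $0$ as $\varepsilon\to0^+$ by dominated convergence. For the remaining times $0\le t\le\tau$, we have $X(t)\ge\min_{[0,\tau]}X$, and this minimum is almost surely positive. This proves \eqref{eq:persistence}.
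\end{proof}

The same two lemmata bound the negative moments of $X$, in the range of exponents found in \cite[Sec.~5.1]{vdBS2026}.

\begin{corollary}[Negative moments]
\label{cor:moments}
Let $p>0$ satisfy $r\kappa>\gamma+\frac{p+1}2\sigma^2$, and choose $\alpha,\delta>0$ as in \eqref{eq:a}--\eqref{eq:delta}. Then $K:=\EE[\xi(0)^{-p}]$ is finite, and for each $t\ge0$, almost surely,
\begin{equation}
 \EE[X(t+\tau)^{-p}\mid\F_0]\le K\bigl(\e^{-p\alpha t}\Psi(0)^{-p}+C\bigr).
\end{equation}
\end{corollary}

\begin{proof}
By the reflection principle, $\max_{[0,\tau]}|W|$ has all exponential moments, so $K<\infty$. Since $\xi(t)$ is independent of $\F_t$, the bound follows from \eqref{eq:transfer} and \eqref{eq:moment}.
\end{proof}

\begin{remark}[State-dependent noise]
The model in \cite[Thm.~1.1]{vdBMG2026} allows the noise intensity to be a bounded functional of the solution segment, whereas \cite{vdBS2026} treats a constant intensity. Our proof covers both. Let $X$ solve \eqref{eq:main} with noise term $\beta(t)X(t)\,dW(t)$, where $\beta$ is progressively measurable and $|\beta|\le\sigma$, and replace \eqref{eq:phi} by
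\begin{equation*}
 \Phi(t):=\exp\Bigl\{\int_0^t\beta\,dW-\int_0^t\bigl(\gamma+\tfrac12\beta^2\bigr)\,ds\Bigr\}.
\end{equation*}
Sections~\ref{sec:solutions} and~\ref{sec:prelim} go through with $\beta(t)$ in place of $\sigma$ in the stochastic differentials. The law of $\xi(t)$ may now depend on $t$, but Doob's $L^2$ inequality gives
\begin{equation*}
 \EE\,|\log\xi(t)|\le\bigl(\gamma+\tfrac12\sigma^2\bigr)\tau+4\sigma\sqrt\tau.
\end{equation*}
Hence $\sup_t\PP\{\xi(t)\le\varepsilon\}\to0$ as $\varepsilon\to0^+$, which is all that is needed in \eqref{eq:tail}. So \eqref{eq:condition} again implies \eqref{eq:persistence}.
\end{remark}

\section{Beyond the explicit threshold: Lyapunov exponents}
\label{sec:lyapunov}
\noindent Persistence is also obtained in \cite[Thm.~4.1]{vdBS2026} under a weaker but less explicit hypothesis on a linear equation. For completeness, we derive that criterion from one pathwise inequality. The argument combines a last passage time with time reversal, as in Loynes' treatment of queues \cite{Loynes1962}; reverse-time suprema are also used in \cite{vdBMG2026,vdBWright2026}. Condition \eqref{eq:condition} is not assumed in this section.

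Fix $b,\delta>0$ with $rf(x)\ge bx$ on $[0,\delta]$; every $b\in(0,r\kappa)$ admits such a $\delta$. The fundamental solution of $dG=[-\gamma G+bG(\cdot-\tau)]\,dt+\sigma G\,dW$ is defined step by step by
\begin{equation}\label{eq:G}
 G(u)=0\quad(u<0),\qquad
 \frac{G(u)}{\Phi(u)}=1+b\int_0^u\frac{G(v-\tau)}{\Phi(v)}\,dv\quad(u\ge0).
\end{equation}
On $[0,\infty)$ it is continuous and positive, and $G/\Phi$ is nondecreasing. For fixed $t\ge0$, define $\widehat G$ on $(-\infty,t]$ by the same formula, with $\Phi$ replaced by $\widehat\Phi(u):=\Phi(t)/\Phi(t-u)$. The process $u\mapsto W(t)-W(t-u)$ is a Brownian motion on $[0,t]$, independent of $\F_0$. Hence $\widehat G$ is independent of $\F_0$ and has the same law as $G$ on $[0,t]$.

\begin{proposition}[Comparison by time reversal]
\label{prop:reversal}
For each $t\ge0$, almost surely,
\begin{equation}\label{eq:reversal}
 X(t)\ge\min\Bigl\{\Psi(0)\widehat G(t),\ \delta\min_{0\le u\le t}\widehat G(u)\Bigr\}.
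\end{equation}
Consequently, \eqref{eq:persistence} holds whenever $\inf_{u\ge0}G(u)>0$ almost surely. In particular, it holds when $G$ has a positive Lyapunov exponent $\lim_{u\to\infty}u^{-1}\log G(u)$.
\end{proposition}

\begin{proof}
By \eqref{eq:steps} and \eqref{eq:G}, the function
\begin{equation*}
 u\longmapsto\widehat G(t-u)X(u)=\Phi(t)\,\frac{\widehat G(t-u)}{\widehat\Phi(t-u)}\,\frac{X(u)}{\Phi(u)}
\end{equation*}
is absolutely continuous on $[0,t]$, with derivative
\begin{equation*}
 r\widehat G(t-u)f(X(u-\tau))-b\widehat G(t-u-\tau)X(u).
\end{equation*}
Integrate over $[s,t]$ and shift the variable in the first term by $\tau$. Since $f(X)\ge0$ and $\widehat G$ vanishes at negative times, we obtain, pathwise for all $s\in[0,t]$,
\begin{equation*}
 X(t)-\widehat G(t-s)X(s)\ge\int_s^t\widehat G(t-u-\tau)\bigl[rf(X(u))-bX(u)\bigr]\,du.
\end{equation*}
Let $s$ be the last time in $[0,t]$ at which $X\ge\delta$, or $s=0$ if there is none. Then the integral is nonnegative, which proves \eqref{eq:reversal}. It follows that
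\begin{equation*}
 \sup_{t\ge0}\PP\{X(t)\le\varepsilon\}\le\PP\Bigl\{\min\{\Psi(0),\delta\}\inf_{u\ge0}G(u)\le\varepsilon\Bigr\},
\end{equation*}
and the remaining assertions follow on letting $\varepsilon\to0^+$.
\end{proof}

The next corollary recovers \cite[Thm.~4.1]{vdBS2026}, with different constants. The supermultiplicativity of $G$ used in its proof was observed in \cite[Lem.~3.4]{vdBS2026}.

\begin{corollary}
Suppose $\EE\log G(T)>0$ for some $T>0$. Then \eqref{eq:persistence} holds, and $q:=\EE[G(T)^{-p}]<1$ for all small $p>0$. Whenever $q<1$, we have for each $t\ge0$, almost surely,
\begin{equation}\label{eq:H}
 \EE[X(t)^{-p}\mid\F_0]\le A\Bigl(q^{\lfloor t/T\rfloor}\Psi(0)^{-p}+\frac{\delta^{-p}}{1-q}\Bigr),
 \qquad A:=\EE\max_{[0,T]}\Phi^{-p}<\infty.
\end{equation}
\end{corollary}

\begin{proof}
The variables $(G(T)^{-p}-1)/p$ are integrable because $G\ge\Phi$, and they decrease to $-\log G(T)$ as $p\downarrow0$. By monotone convergence, $q<1$ for small $p$. The constant $A$ is finite by the reflection principle.

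For $s\ge0$, let $G^{(s)}$ be given by \eqref{eq:G} with $\Phi(s+\cdot)/\Phi(s)$ in place of $\Phi$. It is a copy of $G$ independent of $\F_s$. The process $G(s+\cdot)/G(s)$ solves the same integral equation as $G^{(s)}$, with a nonnegative history in place of the zero history. Induction over the steps therefore gives $G(s+u)\ge G(s)G^{(s)}(u)$, and so $\EE[G(kT)^{-p}]\le q^k$ for all integers $k\ge0$. As $G/\Phi$ is nondecreasing, independence of the increments yields
\begin{equation*}
 \EE\max_{kT\le u\le(k+1)T}G(u)^{-p}\le Aq^k.
\end{equation*}
Summing over $k$ gives $\EE\sup_{u\ge0}G(u)^{-p}\le A/(1-q)$. Both \eqref{eq:persistence} and \eqref{eq:H} now follow from Proposition~\ref{prop:reversal}.
\end{proof}

\end{document}
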